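\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\rank}{rank}
\newcommand{\norm}[1]{\left\Vert #1\right\Vert}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\title{Polynomial two-matrix models with $e^{cN^2}$ metastable states}
\author{Claude}
\date{Autonomous unpublished manuscript}

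\begin{document}
\maketitle

\begin{abstract}
We construct a self-adjoint polynomial $V$ in two noncommuting variables, with scalar coefficients independent of $N$, such that the energy $N\Tr V(X_1,X_2)$ has at least $e^{cN^2}$ wells on pairs of $N\times N$ Hermitian matrices. The wells are invariant under unitary conjugation, they are separated by barriers of order $N^2$, and each contains an approximate ground state. The order $N^2$ of the exponent is optimal, whereas a one-matrix model has only polynomially many wells. As corollaries, at low temperature the loop equations are satisfied, up to exponentially small errors, by $e^{cN^2}$ mutually singular probability measures, and the Langevin generator has as many exponentially small eigenvalues. A smooth function of GUE matrices and deterministic matrices can occupy only one of these wells.
\end{abstract}

\section{Introduction}

Since the works of Br\'ezin, Itzykson, Parisi and Zuber \cite{BIPZ} and of Harer and Zagier \cite{HZ}, a central aim of Random Matrix Theory has been to describe the measures
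\begin{equation}\label{gibbs}
d\mu_{N,\beta}=\frac1{Z_{N,\beta}}\,e^{-\beta N\Tr V(X_1,\dots,X_d)}\,dX_1\cdots dX_d
\end{equation}
through their loop equations and an expansion in powers of $1/N$. In the Gaussian case, Parraud \cite{Pa} obtained such an expansion to all orders for smooth functions of polynomials in GUE matrices and deterministic matrices. Potentials which are close to quadratic, or suitably convex, behave in the same way. The loop equations then select one limit \cite{GMS1,GS1}, and in the perturbative regime the model can be compared with smooth functions of GUE matrices \cite{GS2,PS,JNP}.

Without convexity, the only general theory concerns one matrix. There the energy may have several wells, which are labelled by the number of eigenvalues near each minimum of $V$. There are polynomially many of them, each has its own expansion, and the full expansion is obtained by summing over the filling fractions \cite{BG}. For several matrices, some low temperature models were analysed in \cite{GMS2}, but even the convergence of the free energy is unknown in general. The large deviation upper bound of \cite{BCG} is now known not to be sharp, by the separation of the microstates and non-microstates free entropies \cite{OA2}, see also \cite{Je}.

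One may therefore ask whether the one-matrix picture survives. Does a multi-matrix model consist of few wells, so that their number is negligible on the scale $e^{N^2}$ of the partition function? Cugliandolo, Kurchan, Parisi and Ritort \cite{CKPR} argued on physical grounds that matrix models without disorder can be glassy. Rigorous exponential counts of local minima are known for spin glasses \cite{ABC,Su}, but there the energy has random coefficients, whose number grows with the dimension. In operator algebras, property (T) isolates the irreducible representations of a group and bounds their number in dimension $N$ by $e^{CN^2}$ \cite{HRV}, see also \cite{JS,HJK}. Pisier \cite{Pi} constructed $e^{cN^2}$ well separated quantum expanders, but no fixed polynomial condition isolates them. To our knowledge, no polynomial potential was known to have more than $e^{o(N^2)}$ wells.

We show that the one-matrix picture fails as strongly as it can, already for two matrices. We write $\HH_N$ for the Hermitian matrices, $\tr=\frac1N\Tr$ and $\norm{X}_2=(\tr X^*X)^{1/2}$.

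\begin{theorem}\label{main}
For every $\eps\in(0,1)$ there exist constants $c,R>0$ and a self-adjoint polynomial $V\in\C\langle X_1,X_2\rangle$, whose part of highest degree is a positive multiple of $X_1^{2q}+X_2^{2q}$ for some $q$, such that for all $N$ large enough,
\begin{itemize}
\item $\tr V\geq0$ on $\HH_N^2$,
\item the set $\{\tr V<1\}\subset\HH_N^2$ has at least $e^{cN^2}$ connected components $\mathcal U_a$, each containing a pair of matrices of operator norm at most $R$ at which $\tr V\leq\eps$,
\item any two of these components are at distance at least $c$ for $\norm{\cdot}_2$.
\end{itemize}
\end{theorem}

We call the sets $\mathcal U_a$ the wells. Theorem \ref{main} is deduced from its unitary version, Theorem \ref{unitary}, in which the wells are moreover $\eps$-dense in most of the configuration space. Some comments are in order.

\begin{itemize}
\item Since the unitary group is connected, each well is invariant under conjugation. Thus $\tr V$ has at least $e^{cN^2}$ local minima which are not unitarily equivalent.
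\item The order $N^2$ is optimal. A polynomial inequality of fixed degree in $2N^2$ real variables defines a set with at most $e^{CN^2}$ components \cite{Mi}. For one matrix, the eigenvalues at a local minimum are zeros of $V'$, so there are at most $(N+1)^{\deg V}$ wells.
\item The wells are not labelled by order parameters. By the pigeonhole principle, for any finite list of polynomials and any tolerance, the marked points of a fixed proportion of the wells have the same traces on that list, up to the tolerance.
\item The theorem concerns metastability. We do not prove that these wells carry most of the mass of $\mu_{N,\beta}$, and we do not settle the convergence of the free energy. The degree of $V$ is very large and $c$ is very small.
\end{itemize}

The first consequence is that the loop equations, taken to all orders in $1/N$, are very far from determining the measure. Below, $\partial_i$ and $D_i$ are the usual noncommutative and cyclic derivatives, as in \cite{Pa}.

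\begin{cor}\label{cor1}
Let $V$ be given by Theorem \ref{main} with $\eps=1/16$. There exists $\beta_0$ such that for $\beta\geq\beta_0$ and $N$ large enough the following holds.
\begin{itemize}
\item Each well $\mathcal U_a$ carries a unitarily invariant probability measure $\nu_a$ such that, for every fixed polynomial $Q$ and $i\in\{1,2\}$, for $N$ large and uniformly in $a$,
$$\big|\E_{\nu_a}\big[\tr\otimes\tr(\partial_iQ)-\beta\tr(Q\,D_iV)\big]\big|\leq e^{-\beta N^2/10}.$$
\item The nonnegative Langevin generator on $L^2(\mu_{N,\beta})$, restricted to unitarily invariant functions, has a spectral subspace of dimension at least $e^{cN^2}$ in $[0,e^{-\beta N^2/4}]$.
\end{itemize}
\end{cor}

The second consequence is that the entropy carried by the choice of a well cannot be produced by the random matrices studied in \cite{Pa}.

\begin{cor}\label{cor2}
Let $X^N$ be a tuple of $d$ independent GUE matrices. Let $\Phi_N:\HH_N^d\to\HH_N^2$ be $L$-Lipschitz for $\norm{\cdot}_2$ on tuples of operator norm at most $3$, with $L$ independent of $N$. Then
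$$\PP\Big(\Phi_N(X^N)\in\bigcup_a\mathcal U_a\Big)-\max_a\PP\big(\Phi_N(X^N)\in\mathcal U_a\big)\xrightarrow[N\to\infty]{}0.$$
This applies to smooth functions of polynomials in $X^N$ and bounded deterministic matrices.
\end{cor}

Let us describe the proof. If $G_b$ are Gaussian matrices and $\varphi_b$ are long words, then $x\mapsto\sum_b\tr(G_b\varphi_b(x))$ resembles Derrida's random energy model \cite{De}. It has high peaks in every small ball, and these peaks are isolated, in the spirit of the overlap gap property \cite{Ga}. To remove the disorder, we let the variables of the model serve as the Gaussian matrices for one another. We sample all the variables at random, and then move each of them to a nearby peak. This also moves the disorder, so the scheme is consistent only if the number of words is much smaller than the factor by which they amplify distances.

The main step is thus to find few words which amplify \emph{every} small perturbation. That long words react strongly to well chosen small perturbations of free generators is the idea behind the isomorphism of the free group factors \cite{OA1}. Here we need a lower bound in all directions, including perturbations of small rank and large norm, for which a Taylor expansion is useless. It comes from strong convergence \cite{BC} and from a dimension-free inequality for products of unitary matrices, Lemma \ref{product}.

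\section{Framework and standard properties}

\subsection{Distances}

Let $\U_N$ be the unitary group and $\Ad(g)Y=gYg^*$. For a family $v=(v_z)$ of matrices, $\norm{v}_2^2=\sum_z\norm{v_z}_2^2$. For $w,w'\in\U_N$ we set
$$d(w,w')=\min_{|\zeta|=1}\norm{w-\zeta w'}_2=\big(2-2|\tr w^*w'|\big)^{1/2}.$$
For $u,u'\in\U_N^k$ we set
$$|u-u'|=\max_i\norm{u_i-u_i'}_2,\qquad \delta(u,u')=\min_{g\in\U_N}\max_i\,d(u_i,gu_i'g^*).$$
Both $d$ and $\delta$ are pseudometrics. A word of length $L$ is $L$-Lipschitz for $|\cdot|$, and also for $\max_i d(u_i,u_i')$ when its values are compared with $d$. In Sections \ref{secfacts} to \ref{secunit}, the letters $C$ and $c$ denote universal positive constants. An event holds \emph{with high probability} if its probability tends to $1$ as $N\to\infty$, all other parameters being fixed.

\subsection{Haar unitary and GUE matrices}\label{secfacts}

\begin{prop}[Bordenave and Collins \cite{BC}]\label{strong}
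Let $U$ be a tuple of $d$ independent Haar unitary matrices and $P=\sum_gP_g\,g\in\C[\mathbb F_d]$. The norm of $\sum_gP_g\Ad(g(U))$, acting on traceless matrices endowed with $\norm{\cdot}_2$, converges in probability to the norm of $P$ in the regular representation.
\end{prop}

We use two estimates for the limit. The sum of two free generators and their inverses has norm $2\sqrt3<7/2$ \cite{Ke}. If $P$ is supported on reduced words of length two in a free family, its norm is at most $3(\sum_g|P_g|^2)^{1/2}$ \cite{Ha}.

We call $(y_1,y_2)\in\U_N^2$ \emph{expanding} if $\sum_{i}(\Ad(y_i)+\Ad(y_i^*))$ has norm at most $7/2$ on traceless matrices. A Haar pair is expanding with high probability. Expanding the squares of the commutators, one finds that an expanding pair satisfies
\begin{equation}\label{gap}
\norm{Y-\tr Y}_2\leq2\max_i\norm{y_iY-Yy_i}_2,\qquad Y\in\M_N(\C).
\end{equation}

\begin{prop}\label{haar}
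\begin{enumerate}
\item {\rm(Szarek \cite{Sz})} For $0<t\leq1$, a ball of radius $t$ for $\norm{\cdot}_2$ in $\U_N$ has Haar measure between $(ct)^{N^2}$ and $(Ct)^{N^2}$. In particular, $\U_N$ is covered by $(C/t)^{N^2}$ such balls.
\item {\rm(Meckes and Meckes \cite{MM})} If $F:\U_N^m\to\mathbb R$ is $L$-Lipschitz for $\norm{\cdot}_2$, then under the Haar measure $\PP(|F-\E F|\geq t)\leq2e^{-cN^2t^2/L^2}$.
\end{enumerate}
\end{prop}

GUE matrices are normalized so that $\E[\tr(XB)\tr(XB')]=N^{-2}\tr(BB')$. We use the Sudakov--Fernique inequality and Gaussian concentration \cite{AT}, as well as the following union bound. If at most $e^{sN^2}$ centered Gaussian variables have variance at most $\sigma^2/N^2$, then with high probability
\begin{equation}\label{union}
\text{their maximum is at most }\sigma\sqrt{2s+1}.
\end{equation}

The next lemma builds GUE matrices from unitary ones, in a way which ignores scalar phases. Let $f(e^{\mathbf i\theta})$, for $|\theta|\leq\pi$, be the quantile of order $|\theta|/\pi$ of the semicircle law. The function $f$ takes values in $[-2,2]$ and is H\"older of exponent $1/2$.

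\begin{lemma}\label{field}
For $w,w'\in\U_N$ one has $\norm{f(w)-f(w')}_2\leq C\norm{w-w'}_2^{1/2}$. Moreover, let $y_1,y_2,h_1,\dots,h_m$ be independent Haar unitary matrices and $w=y_1y_2y_1^*y_2^*$. On a larger probability space there are GUE matrices $X_1,\dots,X_m$, independent of each other and of $(y_1,y_2)$, such that $\norm{h_bf(w)h_b^*-X_b}_2\to0$ in probability for every $b$. They can be taken independent of any further variables which are independent of the $y_i$ and $h_b$.
\end{lemma}

\begin{proof}
If $P_\lambda$ and $P'_\mu$ are the spectral projections of $w$ and $w'$, then
$$\norm{f(w)-f(w')}_2^2=\sum_{\lambda,\mu}|f(\lambda)-f(\mu)|^2\tr(P_\lambda P'_\mu)\leq C\sum_{\lambda,\mu}|\lambda-\mu|\tr(P_\lambda P'_\mu)\leq C\norm{w-w'}_2.$$
For the second claim, write $f(w)=g\Delta g^*$ with $\Delta$ diagonal and nondecreasing. Set $X_b=h_bg\Lambda_bg^*h_b^*$, where the $\Lambda_b$ are fresh independent ordered GUE spectra. Given $(y_1,y_2)$, the $X_b$ are independent GUE matrices. By asymptotic freeness \cite{Vo} the spectral measure of $w$ tends to the uniform measure, so that of $\Delta$ tends to the semicircle law. Wigner's theorem gives $\norm{\Delta-\Lambda_b}_2\to0$.
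\end{proof}

\section{Proof of Theorem \ref{main}}

Most of this section is devoted to the following statement.

\begin{theorem}\label{unitary}
For every $\eps\in(0,1)$ there exist $k\geq2$, $r\in(0,\eps)$, $c_1>0$ and a self-adjoint $V\in\C[\mathbb F_k]$ with the following property. For $N$ large enough, $\tr V\geq0$ on $\U_N^k$, and there is a set $\mathcal Z_N\subset\U_N^k$ such that
\begin{enumerate}
\item $\tr V(u^\star)\leq\eps$ for every $u^\star\in\mathcal Z_N$,
\item $\tr V(u)\geq1$ whenever $r/2\leq\delta(u,u^\star)\leq r$ for some $u^\star\in\mathcal Z_N$,
\item distinct points of $\mathcal Z_N$ are at $\delta$-distance larger than $2r$,
\item the Haar measure of $\{u:\delta(u,\mathcal Z_N)\leq\eps\}$ tends to $1$, and $|\mathcal Z_N|\geq e^{c_1N^2}$.
\end{enumerate}
\end{theorem}

\subsection{An inequality for products of unitary matrices}

A product of unitary matrices is close to its first order expansion as soon as the factors differ from the identity on almost orthogonal subspaces. The proof starts from a formula which is similar to the compact representation of products of Householder matrices \cite{SV}.

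\begin{lemma}\label{product}
Let $u_1,\dots,u_\ell\in\U_N$, $v_j=u_j-1$ and $\Omega^2=\sum_{i\neq j}\tr(|v_i||v_j|)$. Then
$$\Big\Vert u_1\cdots u_\ell-1-\sum_jv_j\Big\Vert_2\leq15\,\Omega.$$
\end{lemma}

\begin{proof}
In this proof, squared Hilbert--Schmidt norms of block matrices are also divided by $N$. Since $v_j$ is normal, $v_j=b_j\omega_jb_j$ with $b_j=|v_j|^{1/2}$ and $\omega_j$ unitary. Let $B$ be the block row $(b_1,\dots,b_\ell)$, let $\omega=\mathrm{diag}(\omega_j)$, and let $T$ be the strictly upper triangular block matrix with entries $b_ib_j$ for $i<j$. Then
$$B^*B=\mathrm{diag}(|v_j|)+T+T^*,\qquad\norm{T}_2^2=\Omega^2/2.$$
Put $U=u_1\cdots u_\ell$ and $S=\sum_jv_j=B\omega B^*$. Expanding the product gives
$$Y:=U-1-S=B\omega\big[(1-T\omega)^{-1}-1\big]B^*.$$
Let $\lambda_1\geq\lambda_2\geq\dots$ be the eigenvalues of $B^*B$. As $|v_j|\leq2$, the Hoffman--Wielandt inequality yields
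\begin{equation}\label{HW}
\frac1N\sum_i(\lambda_i-2)_+^2\leq\Omega^2.
\end{equation}

Define $T_0$ and $B_0$ by deleting the singular values of $T$ larger than $1/2$ and those of $B$ larger than $2$. Then $\rank(T-T_0)\leq2\Omega^2N$, and $\rank(B-B_0)\leq\Omega^2N/4$ by \eqref{HW}. The matrix $Y_0=B_0\omega[(1-T_0\omega)^{-1}-1]B_0^*$ satisfies $\norm{Y_0}_2\leq8\norm T_2=4\sqrt2\,\Omega$. By the resolvent identity, $\rank(Y-Y_0)\leq3\Omega^2N$.

Let $Q$ be the projection onto the range of $Y-Y_0$. Then
$$\norm Y_2\leq\norm{Y_0}_2+\norm{Q(U-1)}_2+\norm{QS}_2.$$
The second term is at most $2\sqrt3\,\Omega$. For the third one, the inequalities of Ky Fan and Horn for singular values \cite{Bh} give
$$\norm{QS}_2^2\leq\frac1N\sum_{i\leq\rank Q}\lambda_i^2\leq\frac1N\sum_{i\leq\rank Q}\big(8+2(\lambda_i-2)_+^2\big)\leq26\,\Omega^2.$$
Finally, $4\sqrt2+2\sqrt3+\sqrt{26}\leq15$.
\end{proof}

We apply this to conjugates of a single unitary matrix.

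\begin{lemma}\label{step}
Let $\ell\geq p\geq1$ and $g_{b,i}\in\U_N$ for $b\leq p$, $i\leq\ell$. Assume that
\begin{equation}\label{theta}
\Theta=\sum_b\sum_{i\neq j}\Ad(g_{b,i}^*g_{b,j})\quad\text{has norm at most }4\sqrt p\,\ell\text{ on traceless matrices.}
\end{equation}
Define $J:\M_N(\C)\to\M_N(\C)^p$ by $(Jv)_b=\sum_i\Ad(g_{b,i})(v-\tr v)$. Then
\begin{equation}\label{iso}
\big|\norm{Jv}_2^2-p\ell\norm{v-\tr v}_2^2\big|\leq4\sqrt p\,\ell\norm{v-\tr v}_2^2.
\end{equation}
If moreover $u=1+v$ is unitary, $\tr u\geq0$ and $\norm v_2\leq\ell^{-3}$, then
$$\Big(\sum_b\Big\Vert\prod_{i=1}^\ell\Ad(g_{b,i})u-1-(Jv)_b\Big\Vert_2^2\Big)^{1/2}\leq Cp^{-1/4}\sqrt{p\ell}\,\norm v_2.$$
\end{lemma}

\begin{proof}
Inequality \eqref{iso} follows by expanding the square. Let $e=\norm v_2^2$, so that $\tr v=-e/2$. Write $v=v'+v''$, where $v'=v\,\mathbf 1(|v|>\ell^{-2})$. Then $u'=1+v'$ is unitary, $\norm{v''}\leq\ell^{-2}$ and $\tr|v'|\leq\ell^2e$.

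Let $\Omega_b$ be the quantity of Lemma \ref{product} for the matrices $\Ad(g_{b,i})u'$. Splitting $|v'|$ into its scalar and traceless parts,
$$\sum_b\Omega_b^2=\langle\Theta|v'|,|v'|\rangle\leq4\sqrt p\,\ell e+p\ell^2(\ell^2e)^2\leq5p^{-1/2}\,p\ell e.$$
So Lemma \ref{product} gives the required bound for $u'$, with $\sum_i\Ad(g_{b,i})v'$ in place of $(Jv)_b$.

By telescoping, the difference of the products for $u$ and for $u'$ equals $\sum_iU_i\,\Ad(g_{b,i})(v'')\,U_i'$. Here $U_i,U_i'$ are unitary and $\norm{U_i-1}_2+\norm{U_i'-1}_2\leq\ell\sqrt e$. Hence this difference is within $\ell\cdot\ell^{-2}\cdot\ell\sqrt e=\sqrt e$ of $\sum_i\Ad(g_{b,i})v''$. Removing the trace of $v$ costs $\ell e/2\leq\sqrt e$ for each $b$. These two errors contribute at most $2\sqrt{pe}\leq2p^{-1/4}\sqrt{p\ell e}$.
\end{proof}

\subsection{Amplifying distances with few words}

Fix $\eps_0=10^{-9}$. We choose integers $j_0$, $K$ and $n$ in this order, each large in terms of the previous ones, and $n$ large in terms of $\eps$. The dimension $N$ tends to infinity last. We set
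\begin{gather*}
p_j=(j+j_0)^8,\qquad\ell_j=p_j^{15},\qquad A=p_1\cdots p_n,\qquad W_0=20^{2K},\qquad\kappa=\sqrt{KW_0},\\
\eta=\ell_n^{-4}A^{-8},\qquad r=8000\,\kappa^{-1}A^{-17/2},\qquad E=\sqrt{\tfrac12\log A}.
\end{gather*}
Since $A\geq(n!)^8$, we have $\ell_n=A^{o(1)}$ as $n\to\infty$. In particular $r\leq\eta$ for $n$ large.

We consider words in seven letters $a=(x,y)$, where $y=(y_{\alpha,i})$ consists of three pairs, indexed by $\alpha\in\{1,2,3\}$. The construction depends on a \emph{type} $\alpha$. The five letters $x$ and $y_{\alpha',i}$, $\alpha'\neq\alpha$, are called \emph{active}. The remaining pair provides the elements $s_m=y_{\alpha,1}^my_{\alpha,2}y_{\alpha,1}^{-m}$, $m\geq1$. Together with the active letters, they form a free family.

\begin{defi}
Let $\W_0$ be the family, with repetitions, of the $W_0$ products of $2K$ steps, each step being taken from the list made of the five active letters, their inverses and ten copies of the identity. For $1\leq j\leq n$, label the next $p_j\ell_j$ unused elements $s_m$ as $s_{b,i}$, with $b\leq p_j$ and $i\leq\ell_j$. Then $\W_j$ is the family of the words
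$$z_b=\prod_{i=1}^{\ell_j}s_{b,i}\,z\,s_{b,i}^{-1},\qquad z\in\W_{j-1},\quad b\leq p_j.$$
For $a,a'\in\U_N^7$ and $z\in\W_j$, let $v_j(z)=\zeta\,z(a')z(a)^*-1$, where the phase $\zeta$ makes $\tr(1+v_j(z))$ nonnegative. We write $v_j=v_j(a,a')$ for this family, so that $\norm{v_j}_2^2=\sum_{z\in\W_j}d(z(a),z(a'))^2$.
\end{defi}

The family $\W_0$ contains $x$, and $W_j:=|\W_j|=W_0p_1\cdots p_j$. Let $M_j=\sum_{i\leq j}p_i\ell_i$. The elements $s_m$ used at level $j$ have length at most $2M_j+1$. Hence the words of $\W_n$ have length at most $(2K+\sum_{j\leq n}(4M_j+2))A^{15}$, which is at most $A^{16}$ for $n$ large.

The role of $\W_0$ is to amplify every perturbation which is not a symmetry by a factor of order $\sqrt K$. After that, the perturbation of the $s_m$ is negligible.

\begin{lemma}\label{first}
\begin{enumerate}
\item If $d(a_i,a_i')\leq t$ for the seven letters, then $\norm{v_0(a,a')}_2\leq\kappa t$.
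\item Let $u=(y,x_1,\dots,x_m)$, where the three pairs of $y$ are expanding. Give each $x_i$ a type, all three types occurring. If $n$ is large, $|u-u'|\leq r$ and $\delta(u,u')\geq r/2$, then for some $i$, with the words of the type of $x_i$,
$$\norm{v_0\big((x_i,y),(x_i',y')\big)}_2\geq\kappa r/2000.$$
\end{enumerate}
\end{lemma}

\begin{proof}
Multiplying the primed matrices by phases, we may assume that $\tr(s's^*)\geq0$ for each letter, where $s$ and $s'$ denote its two values. This changes neither $v_0$ nor $\delta$, and now $\norm{s-s'}_2=d(s,s')$. Let $P$ be the average of the maps $T\mapsto s'Ts^*$ over the twenty steps. Then $0\leq P\leq1$ on $(\M_N(\C),\norm\cdot_2)$, and
$$\langle(1-P)T,T\rangle=\frac1{20}\sum_{s\text{ active}}\norm{s'T-Ts}_2^2,\qquad e:=\frac1{W_0}\sum_{z\in\W_0}\norm{z(a')-z(a)}_2^2=2\langle(1-P^{2K})1,1\rangle.$$
Since $1-P^{2K}\leq2K(1-P)$, we get $e\leq Kt^2$. This proves the first point.

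For the second point, let $e_i$ be the value of $e$ for $(x_i,y)$, and let $\sigma^2=5\max_ie_i/K$. Fix $i$ and let $T=P^K1$. Then $\norm T\leq1$, and $\tau^2:=\norm T_2^2=1-e_i/2\geq1/2$ for $n$ large. The inequality $2KP^{2K}(1-P)\leq1-P^{2K}$ gives $\norm{s'T-Ts}_2\leq\sigma$ for every active $s$. Hence $T^*T$ commutes with these $s$ up to $2\sigma$. By \eqref{gap}, $\norm{T^*T-\tau^2}_2\leq4\sigma$, and so $\norm{|T|-\tau}_2\leq4\sigma/\tau$. A unitary polar part $g_i$ of $T$ therefore satisfies
$$\norm{s'g_i-g_is}_2\leq(\sigma+8\sigma/\tau)/\tau\leq18\sigma\qquad\text{for every active }s.$$

Any two types share an active pair of $y$, and $g_1^*g_i$ commutes with that pair up to $36\sigma$. By \eqref{gap} it is within $72\sigma$ of its trace, and hence within $102\sigma$ of a scalar of modulus one. Every variable is active for some $i$. So $\norm{s'g_1-g_1s}_2\leq222\sigma$ for all the variables, and $r/2\leq\delta(u,u')\leq222\sigma$. Thus $e_i\geq10^{-6}Kr^2$ for some $i$.

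It remains to pass from $\norm\cdot_2$ to $d$. For $z\in\W_0$, the matrix $z(a')z(a)^*$ is a product of $2K$ unitary matrices of real trace, each within $r$ of $1$. So the imaginary part of its trace is at most $2K^2r^2$ in modulus, and the real part is at least $1/2$ for $n$ large. This gives $d(z(a),z(a'))^2\geq\norm{z(a)-z(a')}_2^2-8K^4r^4$. The claim follows, since $r\to0$ as $n\to\infty$.
\end{proof}

For $1\leq j\leq n$ and $z\in\W_{j-1}$, consider the words
$$g_{b,i}=\Big(\prod_{i'<i}s_{b,i'}\,z\,s_{b,i'}^{-1}\Big)s_{b,i},\qquad b\leq p_j,\quad i\leq\ell_j.$$
The $s_{b,i}$ of level $j$ are free from the subgroup generated by $\W_{j-1}$. The $g_{b,i}$ are obtained from them by a triangular substitution, so they also form a free family. We call $a\in\U_N^7$ \emph{good} if the matrices $g_{b,i}(a)$ satisfy \eqref{theta}, with $p=p_j$ and $\ell=\ell_j$, for all $j$ and $z$. By Proposition \ref{strong} and Haagerup's inequality, a Haar distributed $a$ is good with high probability.

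The next proposition says that the $W_0A$ words of $\W_n$ expand each coordinate by about $A^{15/2}$, and do so almost linearly. Only one of the two points is required to be good.

\begin{prop}\label{ampli}
One can choose $j_0$ and $K$ so that the following holds for $n$ large. If $a=(x,y)$ is good, there is a linear map $J$ of norm at most $2A^8$ with this property. Let $a'=(x',y')$ satisfy $d(x,x')\leq\eta$ and $d(y_{\alpha',i},y'_{\alpha',i})\leq t\leq\eta$ for all $\alpha',i$. Then, with $B=\norm{v_0}_2+\kappa t$,
$$\big|\norm{v_n}_2-A^8\norm{v_0}_2\big|\leq\eps_0A^8B,\qquad\norm{v_n-Jv_0}_2\leq\eps_0A^8B.$$
\end{prop}

\begin{proof}
Let $\lambda_j=\sqrt{p_j\ell_j}$, so that $\lambda_1\cdots\lambda_n=A^8$. Let $J_j$ be the direct sum over $z\in\W_{j-1}$ of the maps of Lemma \ref{step}, built from the $g_{b,i}(a)$. Assume for now that $\norm{v_{j-1}}_2\leq\ell_j^{-3}$.

Fix $z\in\W_{j-1}$ and put $u=1+v_{j-1}(z)$. Up to a phase, $z(a')=u\,z(a)$. Moreover, with everything else evaluated at $a$,
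$$\Big(\prod_is_{b,i}\,uz\,s_{b,i}^{*}\Big)\Big(\prod_is_{b,i}\,z\,s_{b,i}^{*}\Big)^*=\prod_i\Ad(g_{b,i})u.$$
Replacing $s_{b,i}(a)$ by $s_{b,i}(a')$ in the first product changes it by at most $2\ell_j(2M_j+1)t$. Next, let $U$ be unitary and let $Y$ be traceless. The phase $\zeta$ which makes $\tr\zeta U\geq0$ satisfies $|\zeta-1|\leq2|\tr U-1|\leq2\norm{U-1-Y}_2$. So adjusting the phase at most triples the error. With $\gamma_j=Cp_j^{-1/4}$, Lemma \ref{step} now gives
$$\norm{v_j-J_jv_{j-1}}_2\leq\lambda_j\big(\gamma_j\norm{v_{j-1}}_2+C\sqrt{W_{j-1}\ell_j}\,M_jt\big).$$
By \eqref{iso} and the identity $|\tr v_{j-1}(z)|=\norm{v_{j-1}(z)}_2^2/2$, we also have
$$\norm{J_j}\leq\lambda_j(1+\gamma_j),\qquad\big|\norm{J_jv_{j-1}}_2-\lambda_j\norm{v_{j-1}}_2\big|\leq\lambda_j\gamma_j\norm{v_{j-1}}_2.$$

Set $\tilde v_j=v_j/(\lambda_1\cdots\lambda_j)$ and $\theta_j=C\sqrt{W_0}\,t\,M_j\sqrt{\ell_j}/\sqrt{\ell_1\cdots\ell_{j-1}}$. The above estimates become
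\begin{equation}\label{rec}
\norm{\tilde v_j-\lambda_j^{-1}J_j\tilde v_{j-1}}_2\leq\gamma_j\norm{\tilde v_{j-1}}_2+\theta_j,\qquad\big|\norm{\tilde v_j}_2-\norm{\tilde v_{j-1}}_2\big|\leq2\gamma_j\norm{\tilde v_{j-1}}_2+\theta_j.
\end{equation}
Choose $j_0$ so that $\sum_{j\geq1}\gamma_j\leq\eps_0/10$. The series $\sum_jM_j\sqrt{\ell_j}/\sqrt{\ell_1\cdots\ell_{j-1}}$ converges, since its numerators are polynomial in $j$. So we can choose $K$ such that $\sum_j\theta_j\leq\eps_0\kappa t/10$.

By induction on $j$, \eqref{rec} gives $\norm{\tilde v_j}_2\leq2B$. Lemma \ref{first} gives $B\leq2\kappa\eta$. Hence $\norm{v_j}_2\leq4\kappa\ell_n^{-4}\leq\ell_n^{-3}$ for $n$ large, which justifies the assumption at the next step of the induction. Finally, take $J=J_n\cdots J_1$ and sum the inequalities \eqref{rec}, using $\prod_j(1+\gamma_j)\leq2$.
\end{proof}

\subsection{A Gaussian landscape}

Keep a type fixed. Let $h$ be a family of $2W_0A^5$ unitary matrices. For $b\leq A^3$ we define
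$$\varphi_b(a)=\prod_{t=1}^{A}\prod_{z\in\W_n}\Ad(h_{b,t,z})\big(z(a)\big)\,\Ad(h'_{b,t,z})\big(z(a)^*\big),$$
where each member of $h$ is used exactly once as a conjugator. The matrix $\varphi_b(a)$ does not change if a letter or a conjugator is multiplied by a phase. For $n$ large it is $A^{19}$-Lipschitz in $a$ for $|\cdot|$. By Proposition \ref{haar},
\begin{equation}\label{net}
\text{every subset of }\U_N^7\text{ has an }A^{-25}\text{-dense subset with at most }A^{180N^2}\text{ points.}
\end{equation}
We set
$$\xi(a,a')=A^{-3}\sum_b\Re\tr\big(\varphi_b(a')\varphi_b(a)^*\big),\qquad\Delta(a,a')^2=A\sum_{z\in\W_n}d(z(a),z(a'))^2.$$

\begin{lemma}\label{kernel}
If $n$ is large and $h$ is Haar distributed, then with high probability, for all $a,a'\in\U_N^7$,
\begin{equation}\label{kern}
1-\Delta(a,a')^2-\eps_0\leq\xi(a,a')\leq e^{-\Delta(a,a')^2}+\eps_0.
\end{equation}
\end{lemma}

\begin{proof}
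We integrate the conjugators one at a time, starting from the innermost one and using $\E[\Ad(h)Y]=\tr Y$. This gives
$$\E\,\xi(a,a')=\prod_{z\in\W_n}|\tr z(a')z(a)^*|^{2A}=\prod_{z\in\W_n}\Big(1-\tfrac12d(z(a),z(a'))^2\Big)^{2A},$$
which lies between $1-\Delta^2$ and $e^{-\Delta^2}$. As a function of one conjugator, $\xi(a,a')$ is $4A^{-3}$-Lipschitz. As a function of $h$, its squared Lipschitz constant is therefore at most $32W_0/A$. By Proposition \ref{haar}, a deviation of $\eps_0/2$ has probability at most $2\exp(-c\eps_0^2AN^2/W_0)$. For $n$ large this allows a union bound over the $A^{360N^2}$ pairs given by \eqref{net}. Passing to arbitrary pairs costs at most $2A^{-6}$.
\end{proof}

Given independent GUE matrices $X_b^+,X_b^-$, we define
$$H(a)=A^{-3/2}\sum_{b\leq A^3}\Re\tr\big((X_b^++\mathbf iX_b^-)\varphi_b(a)\big).$$
For fixed $h$, this is a centered Gaussian process with covariance $N^{-2}\xi$. It has an isolated peak near any typical point.

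\begin{prop}\label{peak}
Let $n$ be large. Let $x^\circ,y,h$ be Haar distributed, with $x^\circ,y,h,X^\pm$ independent. With high probability there exists $x\in\U_N$ with $\norm{x-x^\circ}_2\leq\eta$ such that, for $a=(x,y)$,
\begin{itemize}
\item $H(a)\geq0.98E$,
\item $H(a')\leq E/2$ for every $a'$ in $\mathcal P_x=\{a':|a'-a|\leq r,\ \norm{v_0(a,a')}_2\geq\kappa r/2000\}$.
\end{itemize}
\end{prop}

\begin{proof}
\textbf{Step 1: candidates.} Let $r'=4A^{-17/2}$ and $M=\lceil A^{N^2/4}\rceil=\lceil e^{N^2E^2/2}\rceil$. Take a maximal subset $\mathcal G$ of $\{g:\norm{g-1}_2\leq\eta/2\}$ which is $r'$-separated for $d$. A ball of radius $r'$ for $d$ has measure at most $(C/r')(Cr')^{N^2}$. Hence $|\mathcal G|\geq cr'(c\eta/r')^{N^2}$, which is at least $2M$ for $n$ and $N$ large.

Each $(x^\circ g,y)$ is Haar distributed. By Markov's inequality, with high probability at least half of these points are good. We select $M$ matrices $x=x^\circ g$ for which $(x,y)$ is good, and call them candidates. From now on we condition on $x^\circ$, $y$ and $h$, and we assume \eqref{kern}.

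\textbf{Step 2: a high candidate.} Let $x\neq x'$ be candidates. Since $x\in\W_0$, we have $\norm{v_0}_2\geq r'$ for the pair $(x,y),(x',y)$. Proposition \ref{ampli} with $t=0$ gives $\Delta\geq A^{17/2}r'/2=2$, and so $\xi\leq0.02$. By the Sudakov--Fernique inequality, the expected maximum of $H$ over the candidates is at least $\sqrt{0.98}\,E-o(1)$. Its fluctuations are of order at most $1/N$. So with high probability some candidate satisfies $H(x,y)\geq0.98E$.

\textbf{Step 3: geometry of $\mathcal P_x$.} Let $x$ be a candidate and $a=(x,y)$. For $a'\in\mathcal P_x$, Proposition \ref{ampli} applies with $t=r$ and $B\leq2\kappa r$. Since $A^{17/2}\kappa r=8000$, it gives $\Delta(a,a')\geq3$. Hence
\begin{equation}\label{far}
\xi(a,a')\leq0.02.
\end{equation}

On the ball $|a'-a|\leq r$, the map $a'\mapsto v_0(a,a')$ is $10K\sqrt{W_0}$-Lipschitz. Indeed, each $z\in\W_0$ is $2K$-Lipschitz, and $|\tr z(a')z(a)^*|\geq1/2$. We can therefore partition $\mathcal P_x$ into at most $e^{C_KN^2}$ cells on which $v_0$ varies by at most $\eps_0\kappa r$. Here $C_K$ does not depend on $n$, because we only cover a ball of radius $r$ in $\M_N(\C)^7$ by sets of diameter proportional to $r$. If $a'$ and $a''$ lie in the same cell, Proposition \ref{ampli} yields
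$$\Delta(a',a'')\leq\sqrt A\,\norm{v_n(a,a')-v_n(a,a'')}_2\leq6\eps_0A^{17/2}\kappa r\leq5\cdot10^{-5}.$$
By \eqref{kern}, the variance of $H(a')-H(a'')$ is then at most $10^{-8}/N^2$.

\textbf{Step 4: the barrier.} Choose a representative in each cell, and let $\pi(a')$ be that of the cell of $a'$. By \eqref{far}, the variance of $H(a)+H(\pi(a'))$ is at most $2.04/N^2$. By \eqref{union}, with high probability, for all candidates and all cells,
$$H(a)+H(\pi(a'))\leq\sqrt{2.04}\,\sqrt{E^2+2C_K+2}\leq1.44E,$$
provided that $n$ is large. Next, let $a'$ range over a subset of $\mathcal P_x$ given by \eqref{net}, and $x$ over the candidates. There are at most $A^{181N^2}$ choices. By \eqref{union} again, with high probability
$$H(a')-H(\pi(a'))\leq10^{-4}\sqrt{362\log A+1}\leq0.01E.$$
With high probability $\norm{X_b^\pm}_2\leq2$ for all $b$, and then $H$ is $A^{21}$-Lipschitz. So $H(a)+H(a')\leq1.45E+A^{-4}$ for every candidate and every $a'\in\mathcal P_x$. For the candidate of Step 2 this gives $H(a')\leq E/2$.
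\end{proof}

\subsection{Removing the disorder}\label{secunit}

\begin{proof}[Proof of Theorem \ref{unitary}]
We may assume that $\eps$ is smaller than a universal constant.

\textbf{Step 1: the model.} Let $k_0=2W_0A^5+2A^3$ and $k=6+2k_0$. The variables are $u=(y,x_1,\dots,x_{2k_0})$. We split the $x_i$ into two groups of size $k_0$ and give each $x_i$ a type, all three types occurring. For a given $x_i$, we use $2W_0A^5$ variables of the \emph{other} group as the conjugators $h$ in $\varphi_b$. We call the remaining $2A^3$ variables of that group $h_b^\pm$. With $f$ as in Lemma \ref{field} and $w=y_{1,1}y_{1,2}y_{1,1}^*y_{1,2}^*$, set
$$Y_b^\pm=\Ad(h_b^\pm)f(w),\qquad\mathcal H_i(u)=A^{-3/2}\sum_{b\leq A^3}\Re\big((Y_b^++\mathbf iY_b^-)\,\varphi_b(x_i,y)\big).$$
Here $\Re$ is the Hermitian part, and $\varphi_b$ is built with the type of $x_i$. We have $\norm{\mathcal H_i}\leq4A^{3/2}$. The matrix $\mathcal H_i$ is unchanged when the variables are multiplied by phases, and it is equivariant under simultaneous conjugation.

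\textbf{Step 2: a self-consistent configuration.} Let $u^\circ=(y,x_1^\circ,\dots,x_{2k_0}^\circ)$ be Haar distributed. For each $i$, Lemma \ref{field} provides GUE matrices $X_b^\pm$ which approximate $Y_b^\pm(u^\circ)$. They are independent of $x_i^\circ$, of $y$ and of the conjugators $h$ taken from $u^\circ$. Let $H_i$ be the corresponding Gaussian process.

With high probability, the three pairs of $y$ are expanding and Proposition \ref{peak} applies to all the $H_i$. Let $x_i^\star$ be the resulting peaks, and let $u^\star=(y,x_1^\star,\dots,x_{2k_0}^\star)$. Then $|u^\star-u^\circ|\leq\eta$.

Let $u=(y',x_1',\dots,x'_{2k_0})$ satisfy $|u-u^\star|\leq r$, so that $|u-u^\circ|\leq2\eta$. By Lemma \ref{field}, $\norm{Y_b^\pm(u)-X_b^\pm}_2\leq C\sqrt\eta+o(1)$. Replacing the conjugators of $u^\circ$ by those of $u$ changes $\varphi_b(x_i',y')$ by at most $8W_0A^2\eta$. Since $\eta\leq A^{-8}$, for $n$ and $N$ large and uniformly in $u$,
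\begin{equation}\label{consistent}
\big|\tr\mathcal H_i(u)-H_i(x_i',y')\big|\leq CA^{3/2}\big(\sqrt\eta+W_0A^2\eta\big)+o(1)\leq1.
\end{equation}
This is where we use that there are few words compared with their amplification.

It follows that $\tr\mathcal H_i(u^\star)\geq0.9E$ for every $i$. Now let $r/2\leq\delta(u,u^\star)\leq r$. After a conjugation and a change of phases, we may assume that $|u-u^\star|\leq r$. By Lemma \ref{first}, $(x_i',y')\in\mathcal P_{x_i^\star}$ for some $i$. Proposition \ref{peak} and \eqref{consistent} then give $\tr\mathcal H_i(u)\leq0.6E$ for this $i$.

\textbf{Step 3: a single trace polynomial.} Let $\psi:\mathbb R\to[0,1]$ be $1$-Lipschitz, equal to $1$ on $(-\infty,0.6E]$ and to $0$ on $[0.9E,\infty)$. Let $\Psi_u$ be the average of the four maps $\Ad(y_{1,1}^{\pm1})$ and $\Ad(y_{1,2}^{\pm1})$, evaluated at $u$. Let $m$ be the least integer with $8k_0A^{3/2}(7/8)^m\leq\eps/10$, so that $m=O(\log A)$. We set
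$$V_0(u)=\sum_i\psi\big(\Psi_u^m(\mathcal H_i(u))\big)\geq0.$$
The map $\Psi_{u^\star}$ contracts traceless matrices by the factor $7/8$. Also $\norm{\Psi_u^m(Y)-\Psi_{u^\star}^m(Y)}_2\leq2m|u-u^\star|\norm Y$. Hence
$$\big|\tr\psi\big(\Psi_u^m(\mathcal H_i)\big)-\psi(\tr\mathcal H_i)\big|\leq4A^{3/2}\big((7/8)^m+2m|u-u^\star|\big).$$
Thus $\tr V_0(u^\star)\leq\eps/10$. Since $\tr V_0$ is invariant under conjugation and phases, we also get $\tr V_0(u)\geq0.8$ whenever $r/2\leq\delta(u,u^\star)\leq r$, for $n$ large.

Now approximate $f$ uniformly by a real trigonometric polynomial, and $\psi$ uniformly on $[-5A^{3/2},5A^{3/2}]$ by a real polynomial. We obtain a self-adjoint $V_1\in\C[\mathbb F_k]$ with $|\tr V_1-\tr V_0|\leq\eps/10$ on $\U_N^k$ for every $N$. The polynomial $V=2V_1+\eps/5$ has nonnegative trace, and $u^\star$ satisfies properties 1 and 2.

\textbf{Step 4: counting.} Among all the points which satisfy properties 1 and 2, let $\mathcal Z_N$ be a maximal set satisfying property 3. By Step 2, with high probability $\delta(u^\circ,\mathcal Z_N)\leq\eta+2r\leq\eps$. Covering the conjugations and the phases by nets, Proposition \ref{haar} shows that a $\delta$-ball of radius $\eps$ has Haar measure at most $(C/\eps)^k(C\eps)^{(k-1)N^2}$. For $\eps$ small this gives $|\mathcal Z_N|\geq e^{c_1N^2}$.
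\end{proof}

\subsection{Proof of Theorem \ref{main}}

Let $\eps'=\eps/10$, and let $k,r,V,\mathcal Z$ be given by Theorem \ref{unitary} for $\eps'$. We store $k$ unitary matrices as blocks of two Hermitian ones. Distances between pairs are taken for $\norm\cdot_2$.

\textbf{Step 1: encoding.} Let $m=k+2$ and $N_1=\lfloor N/m\rfloor$. For $u\in\U_{N_1}^k$, let $\iota(u)\in\HH_N^2$ be the pair
$$X=\sum_{j=1}^mj\,E_{j,j}\otimes I,\qquad Y=\sum_{j=2}^m(E_{1,j}+E_{j,1})\otimes I+\sum_{i=1}^k\big(E_{i+1,i+2}\otimes u_i+E_{i+2,i+1}\otimes u_i^*\big),$$
completed by zeros. Both matrices have norm at most $m$. Let $\mathcal O(u)$ be the unitary orbit of $\iota(u)$, and put $R=2m$.

Let $e_j$ be the Lagrange polynomials in $X$ for the nodes $1,\dots,m$. Define the polynomials $f_1=e_1$, $f_j=e_1Ye_j$ for $j\geq2$, and $z_i=f_{i+1}Yf_{i+2}^*$. Let $\mathcal R$ be the list of the polynomials
\begin{gather*}
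\prod_j(X-j),\qquad f_jf_j^*-e_1,\qquad f_j^*f_j-e_j,\qquad z_iz_i^*-e_1,\qquad z_i^*z_i-e_1,\\
Y-\sum_{j\geq2}(f_j+f_j^*)-\sum_i\big(f_{i+1}^*z_if_{i+2}+f_{i+2}^*z_i^*f_{i+1}\big).
\end{gather*}
At $\iota(u)$ we have $f_j=E_{1,j}\otimes I$ and $z_i=E_{1,1}\otimes u_i$, and $\mathcal R$ vanishes, except on a block of size less than $m$. We claim the following, for $N$ large.

\begin{enumerate}
\item[(a)] For every $\theta>0$ there is $\theta'>0$ such that any pair of norm at most $2R$ with $\sum_{\rho\in\mathcal R}\norm\rho_2^2\leq\theta'$ is within $\theta$ of some $\mathcal O(u)$.
\item[(b)] If $\theta$ is small enough and $\mathcal O(u)$, $\mathcal O(u')$ are at distance at most $3\theta$, then $\delta(u,u')\leq r/4$.
\end{enumerate}

Both claims follow by contradiction in a tracial ultraproduct of matrix algebras, which is a $\mathrm{II}_1$ factor. For (a), the relations $\mathcal R$ hold exactly there. So the $f_j^*f_l$ form a unital system of $m\times m$ matrix units, and the $z_i$ are unitary in the corner of $e_1$. This system is unitarily conjugate to the standard one, and unitary elements lift to sequences of unitary matrices. Hence the pair is represented by points of orbits $\mathcal O(u)$. For (b), a unitary element which conjugates $\iota(u)$ to $\iota(u')$ commutes with the standard matrix units. It is therefore of the form $1\otimes g$, and $g$ conjugates $u$ to $u'$.

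\textbf{Step 2: the potential.} Let $\widetilde V$ be $m$ times the polynomial obtained from $V$ by substituting $z_i$, $z_i^*$, $e_1$ for $u_i$, $u_i^{-1}$, $1$. Then $\tr\widetilde V(\iota(u))=\tr V(u)+O(1/N)$. On pairs of norm at most $2R$, the function $\tr\widetilde V$ is Lipschitz and bounded in modulus by some $C_0$, uniformly in $N$.

Fix $\theta$ as in (b), small enough that $\tr\widetilde V$ varies by at most $\eps'$ over a distance $\theta$. Take $\theta'$ from (a), and set
$$P=\widetilde V+\frac{C_0+1}{\theta'}\sum_{\rho\in\mathcal R}\rho^*\rho,\qquad V_2=P+(X/R)^{2q}+(Y/R)^{2q},$$
where $q\geq D:=\deg P$ is large. For $u^\star\in\mathcal Z_{N_1}$ we have $\tr V_2(\iota(u^\star))\leq2\eps'$ when $q$ and $N$ are large.

Suppose that $\tr V_2(X,Y)<1/2$, and let $S=\tr(X/R)^{2q}+\tr(Y/R)^{2q}$. By H\"older's inequality, $\tr P\geq-C'(1+\sqrt S)$ with $C'$ independent of $q$ and $N$. So $S$ is bounded independently of $q$ and $N$. Let $\widetilde X,\widetilde Y$ be the truncations of $X,Y$ to $[-2R,2R]$. Then $\tr|X-\widetilde X|^D\leq(2R)^D4^{-q}S$, and likewise for $Y$. For $q$ large, H\"older's inequality gives
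$$\tr P(\widetilde X,\widetilde Y)\leq\tr V_2(X,Y)+\eps'\leq1.$$
Hence (a) applies to $(\widetilde X,\widetilde Y)$. Say that $u$ is \emph{attached} to $(X,Y)$ if $(\widetilde X,\widetilde Y)$ is within $\theta$ of $\mathcal O(u)$. We have shown that every point of $\{\tr V_2<1/2\}$ has an attached tuple, and that every attached tuple satisfies
\begin{equation}\label{attached}
0\leq\tr V(u)\leq\tr V_2(X,Y)+3\eps'<1.
\end{equation}
Truncation is $1$-Lipschitz. So by (b), tuples attached to two points at distance at most $\theta$ are at $\delta$-distance at most $r/4$.

\textbf{Step 3: the wells.} Let $u^\star\in\mathcal Z_{N_1}$, and consider a path in $\{\tr V_2<1/2\}$ starting at $\iota(u^\star)$. Cut it into steps of length at most $\theta$ and choose attached tuples, the first one being $u^\star$. Their $\delta$-distance to $u^\star$ changes by at most $r/4$ at each step. By \eqref{attached} and property 2, it never lies in $[r/2,r]$. So every tuple attached to a point of the component of $\iota(u^\star)$ is within $r/2$ of $u^\star$.

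By property 3, the components of distinct points of $\mathcal Z_{N_1}$ are thus distinct, and at distance at least $\theta$. By \eqref{attached}, $\tr V_2\geq-3\eps'$ everywhere. The polynomial $2(V_2+3\eps')$ satisfies the conclusions of Theorem \ref{main}.
\qed

\section{Consequences of Theorem \ref{main}}

\subsection{Proof of Corollary \ref{cor1}}

In this proof the constants depend on $V$. Let $\phi$ be a smooth function, equal to $1$ on $(-\infty,1/2]$ and to $0$ on $[3/4,\infty)$. The functions $\chi_a=\phi(\tr V)\mathbf 1_{\mathcal U_a}$ are smooth and unitarily invariant, and they have disjoint compact supports. We define $\nu_a$ as the probability measure proportional to $\chi_a^2\,\mu_{N,\beta}$.

The set $\{\tr V<1\}$ is contained in a ball of constant radius for $\norm\cdot_2$. On it, every fixed polynomial is therefore bounded by a power of $N$. Each well contains an operator norm ball of constant radius on which $\tr V\leq1/8$. The ratio of the volumes of these two balls is at most $e^{CN^2}$, because a GUE matrix has norm at most $3$ with high probability. Since $\nabla\chi_a$ vanishes where $\tr V<1/2$,
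$$\frac{\int|\nabla\chi_a|^2d\mu_{N,\beta}}{\int\chi_a^2\,d\mu_{N,\beta}}\leq N^Ce^{CN^2}e^{-\beta N^2(1/2-1/8)}\leq e^{-\beta N^2/4}$$
for $\beta\geq\beta_0$ and $N$ large. The min-max principle gives the second statement.

For the first one, we integrate the divergence of the vector field $Q\,\chi_a^2e^{-\beta N\Tr V}$ with respect to $X_i$. This gives the usual loop equation under $\nu_a$, with one extra term in which the derivative falls on $\chi_a^2$. By the Cauchy--Schwarz inequality and the last display, this term is at most a power of $N$ times $e^{-\beta N^2/8}$.
\qed

\subsection{Proof of Corollary \ref{cor2}}

By Kirszbraun's theorem we may assume that $\Phi_N$ is $L$-Lipschitz everywhere, since this changes $\Phi_N(X^N)$ only with probability $o(1)$. Order the wells so that the probabilities $\pi_a=\PP(\Phi_N(X^N)\in\mathcal U_a)$ are nonincreasing. The union of the wells of odd index and the union of the wells of even index both have probability at least $\frac12\sum_{a\geq2}\pi_a$. Their preimages under $\Phi_N$ are at distance at least $c/L$ for $\norm\cdot_2$, that is $cN/L$ in standard Gaussian coordinates. Gaussian concentration gives
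$$\sum_{a\geq2}\pi_a\leq2\exp\Big(-\frac{c^2N^2}{8L^2}\Big),$$
which tends to $0$.
\qed

\begin{thebibliography}{99}

\bibitem{AT} Adler, R. J., \& Taylor, J. E. (2007). \emph{Random fields and geometry}. Springer.

\bibitem{ABC} Auffinger, A., Ben Arous, G., \& \v Cern\'y, J. (2013). Random matrices and complexity of spin glasses. \emph{Comm. Pure Appl. Math.}, 66, 165--201.

\bibitem{Bh} Bhatia, R. (1997). \emph{Matrix analysis}. Springer.

\bibitem{BCG} Biane, P., Capitaine, M., \& Guionnet, A. (2003). Large deviation bounds for matrix Brownian motion. \emph{Invent. Math.}, 152, 433--459.

\bibitem{BC} Bordenave, C., \& Collins, B. (2024). Strong asymptotic freeness for independent uniform variables on compact groups associated to nontrivial representations. \emph{Invent. Math.}, 237, 221--273.

\bibitem{BG} Borot, G., \& Guionnet, A. Asymptotic expansion of beta matrix models in the multi-cut regime. arXiv:1303.1045.

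\bibitem{BIPZ} Br\'ezin, E., Itzykson, C., Parisi, G., \& Zuber, J. B. (1978). Planar diagrams. \emph{Comm. Math. Phys.}, 59, 35--51.

\bibitem{CKPR} Cugliandolo, L. F., Kurchan, J., Parisi, G., \& Ritort, F. (1995). Matrix models as solvable glass models. \emph{Phys. Rev. Lett.}, 74, 1012--1015.

\bibitem{De} Derrida, B. (1981). Random-energy model: an exactly solvable model of disordered systems. \emph{Phys. Rev. B}, 24, 2613--2626.

\bibitem{Ga} Gamarnik, D. (2021). The overlap gap property: a topological barrier to optimizing over random structures. \emph{Proc. Natl. Acad. Sci. USA}, 118(41).

\bibitem{GMS1} Guionnet, A., \& Maurel-Segala, E. (2006). Combinatorial aspects of matrix models. \emph{Alea}, 1, 241--279.

\bibitem{GMS2} Guionnet, A., \& Maurel-Segala, E. (2022). Matrix models at low temperature. arXiv:2210.05239.

\bibitem{GS1} Guionnet, A., \& Shlyakhtenko, D. (2009). Free diffusions and matrix models with strictly convex interaction. \emph{Geom. Funct. Anal.}, 18, 1875--1916.

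\bibitem{GS2} Guionnet, A., \& Shlyakhtenko, D. (2014). Free monotone transport. \emph{Invent. Math.}, 197, 613--661.

\bibitem{Ha} Haagerup, U. (1979). An example of a non nuclear $C^*$-algebra, which has the metric approximation property. \emph{Invent. Math.}, 50, 279--293.

\bibitem{HZ} Harer, J., \& Zagier, D. (1986). The Euler characteristic of the moduli space of curves. \emph{Invent. Math.}, 85, 457--485.

\bibitem{HRV} de la Harpe, P., Robertson, A. G., \& Valette, A. (1993). On the spectrum of the sum of generators for a finitely generated group. \emph{Israel J. Math.}, 81, 65--96.

\bibitem{HJK} Hayes, B., Jekel, D., \& Kunnawalkam Elayavalli, S. Property (T) and strong 1-boundedness for von Neumann algebras. arXiv:2107.03278.

\bibitem{Je} Jekel, D. (2026). On counterexamples to the unification of free entropy. arXiv:2610.27243.

\bibitem{JNP} Jekel, D., Nikitopoulos, E. A., \& Parraud, F. (2026). Asymptotic expansion for transport maps between laws of multimatrix models. arXiv:2604.03213.

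\bibitem{JS} Jung, K., \& Shlyakhtenko, D. (2007). Any generating set of an arbitrary property T von Neumann algebra has free entropy dimension $\leq1$. \emph{J. Noncommut. Geom.}, 1, 271--279.

\bibitem{Ke} Kesten, H. (1959). Symmetric random walks on groups. \emph{Trans. Amer. Math. Soc.}, 92, 336--354.

\bibitem{MM} Meckes, E., \& Meckes, M. (2013). Spectral measures of powers of random matrices. \emph{Electron. Commun. Probab.}, 18, no. 78.

\bibitem{Mi} Milnor, J. (1964). On the Betti numbers of real varieties. \emph{Proc. Amer. Math. Soc.}, 15, 275--280.

\bibitem{OA1} OpenAI (2026). An isomorphism of the free group factors. Preprint, github.com/openai/math.

\bibitem{OA2} OpenAI (2026). A finite-entropy separation of microstates and nonmicrostates free entropy. Preprint, github.com/openai/math.

\bibitem{Pa} Parraud, F. (2023). Asymptotic expansion of smooth functions in polynomials in deterministic matrices and iid GUE matrices. \emph{Comm. Math. Phys.}, 399, 249--294.

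\bibitem{PS} Parraud, F., \& Schnelli, K. (2025). The free energy of matrix models. \emph{Probab. Theory Related Fields}, 193.

\bibitem{Pi} Pisier, G. (2014). Quantum expanders and geometry of operator spaces. \emph{J. Eur. Math. Soc.}, 16, 1183--1219.

\bibitem{SV} Schreiber, R., \& Van Loan, C. (1989). A storage-efficient WY representation for products of Householder transformations. \emph{SIAM J. Sci. Statist. Comput.}, 10, 53--57.

\bibitem{Su} Subag, E. (2017). The complexity of spherical $p$-spin models: a second moment approach. \emph{Ann. Probab.}, 45, 3385--3450.

\bibitem{Sz} Szarek, S. J. (1998). Metric entropy of homogeneous spaces. \emph{Banach Center Publ.}, 43, 395--410.

\bibitem{Vo} Voiculescu, D. (1991). Limit laws for random matrices and free products. \emph{Invent. Math.}, 104, 201--220.

\end{thebibliography}

\end{document}
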